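\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{Im}
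\DeclareMathOperator{\re}{Re}

\title[HyperK\"ahler rotation and mirrors of del Pezzo surfaces]
{HyperK\"ahler rotation and Landau--Ginzburg mirrors of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the hyperK\"ahler rotation of a Tian--Yau metric on the complement of a smooth anti-canonical curve in a weak del Pezzo surface is the Landau--Ginzburg mirror of that surface, for an explicit K\"ahler class and $B$-field. This holds in every degree and every K\"ahler class, without passing to a limit. The singular special Lagrangian fibres lie over the eigenvalues of quantum multiplication by $c_1$. As an application, we compute the limit of the rotations along every algebraic one-parameter degeneration. Lau--Lee--Lin proved that the limit is the monotone mirror when the curve acquires a single node. We extend their theorem to non-monotone classes and prove its converse.
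\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Strominger, Yau and Zaslow \cite{SYZ} proposed to build the mirror of a Calabi--Yau manifold from a special Lagrangian torus fibration. Few such fibrations are known for Ricci-flat metrics. They do exist on the complement of a smooth anti-canonical curve in a del Pezzo surface. The mirror of a del Pezzo surface is a Landau--Ginzburg (LG) model, whose superpotential compactifies to a rational elliptic surface \cite{AKO}. This paper is about the relation between that superpotential and the special Lagrangian fibration itself.

Let $Y$ be a weak del Pezzo surface of degree $d$, let $D\in|-K_Y|$ be smooth, and let $\Omega$ be a holomorphic volume form on $X=Y\setminus D$ with a simple pole along $D$. By a \emph{Tian--Yau metric} we mean a complete K\"ahler form $\omega$ on $X$ which satisfies $2\omega^2=\Omega\wedge\bar\Omega$ and is exponentially asymptotic to the Calabi ansatz. Its class is the restriction of some $\kappa\in H^2(Y,\R)$, and every K\"ahler class $\kappa$ occurs \cite{TY,HSVZ}. Fix $\alpha,\beta\in H_1(D,\Z)$ with $\alpha\cdot\beta=1$, and let $\tilde\alpha,\tilde\beta\in H_2(X,\Z)$ be the tubes over them. We choose the phase of $\Omega$ so that $\int_{\tilde\alpha}\Omega>0$, and let $\check X$ be the hyperK\"ahler rotation of $X$ with
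\begin{equation}\label{eq:rot}
\check\omega=\re\Omega,\qquad \check\Omega=\omega-\ii\im\Omega .
\end{equation}
The starting point is a theorem of Collins--Jacob--Lin.

\begin{theorem}[{\cite{CJL1}, \cite[\S3]{CJL3}; see also \cite[Theorem 1.1]{LT}}]\label{thm:CJL}
The space $X$ has a special Lagrangian fibration $\pi$ with fibre class $\tilde\alpha$. On $\check X$ it is an elliptic fibration over $\C$. Adding a fibre $\check D$ of type $\mathrm I_d$ gives a rational elliptic surface $\check Y$, and $\check\Omega$ has a simple pole along $\check D$.
\end{theorem}

These surfaces have $9-d$ moduli. The one with trivial periods, $\check Y_e$, is the mirror of the monotone del Pezzo surface. Lau--Lee--Lin found it as a limit of rotations.

\begin{theorem}[{\cite[Theorems 1.4 and 3.1]{LLL}}]\label{thm:LLL}
Suppose that $(Y_t,D_t)\to(Y_0,D_0)$, where $Y_0$ is a generic del Pezzo surface and $D_0$ is irreducible and nodal. If the metrics $\omega_t$ are exact and $\alpha_t$ is the vanishing cycle, then $\check Y_t\to\check Y_e$.
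\end{theorem}

Lin--Takahashi \cite[\S2]{LT} observed that the same proof applies when the K\"ahler classes converge. These results do not produce the mirrors of non-monotone classes, and they leave open what happens for other degenerations. We show that the rotation is a mirror of $Y$ already before any limit is taken, provided that one includes a $B$-field.

Write $D=\C/(\Z+\Z\tau)$, with $1$ and $\tau$ corresponding to $\alpha$ and $\beta$. A class $\gamma\in K_Y^\perp\subset H_2(Y,\Z)=\Pic Y$ restricts to a point $z(\gamma)\in\Pic^0(D)=\C/(\Z+\Z\tau)$. Put
\begin{equation}\label{eq:Q}
\begin{gathered}
A=\int_{\tilde\beta}\im\Omega>0,\qquad
B(\gamma)=-\frac{\im z(\gamma)}{\im\tau}\in\R/\Z,\\
Q^\gamma=\exp\Big(2\pi\ii\,B(\gamma)-\frac{2\pi}{A}\,\kappa\cdot\gamma\Big).
\end{gathered}
\end{equation}
Thus $Q$ is the character of $K_Y^\perp$ given by the complexified class $B+\ii\kappa/A$. Extend it in any way to $H_2(Y,\Z)$. In \S\ref{sec:W} we write down a Laurent polynomial $W_Q$, which for toric $Y$ is the Hori--Vafa superpotential in another chart. It compactifies to a rational elliptic surface $(\check Y_Q,\check D_Q)$. Changing the extension only rescales $W_Q$.

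\begin{theorem}[=Theorems \ref{thm:rot} and \ref{thm:quantum}]\label{thm:main}
For every pair $(Y,D)$, every Tian--Yau metric and every primitive class $\alpha$, there is an isomorphism $(\check Y,\check D)\cong(\check Y_Q,\check D_Q)$. It identifies the special Lagrangian fibration $\pi$ with the superpotential $W_Q$. In the resulting coordinate $u$ on the SYZ base:
\begin{enumerate}
\item the period of $\check\Omega/du$ over the cycle which is invariant at infinity is a constant multiple of the regularized quantum period of $(Y,Q)$;
\item if $\star_Q$ is the small quantum product of $Y$ and $\chi$ is the Euler number, then
\[
\det(u-c_1\star_Q)=\prod_{b\in\C}(u-b)^{\chi(\pi^{-1}(b))}.
\]
\end{enumerate}
\end{theorem}

The Gromov--Witten invariants of a weak del Pezzo surface are those of the del Pezzo surfaces to which it deforms. Theorem \ref{thm:main} reduces the study of limits to the study of $B$. We call a family over the punctured disc \emph{meromorphic} if it is cut out in a projective space by equations which are meromorphic at $t=0$. Algebraic families are of this kind, and nothing is assumed about a central fibre.

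\begin{theorem}[=Theorem \ref{thm:limit}]\label{thm:main-limit}
Let $(Y_t,D_t)$ be a meromorphic family. Let $t\to0$ in a sector, with $\alpha_t$ locally constant and $\kappa_t/A_t\to\kappa_0$ on $K_Y^\perp$. Then $B_t$ has a limit $B_0$, and $\check Y_t$ converges to the LG mirror for the class $B_0+\ii\kappa_0$. Suppose further that $j(D_t)\to\infty$ and that $\alpha_t$ is the vanishing cycle.
\begin{enumerate}
\item The limit $B_0$ lies in $\Hom(K_Y^\perp,\Q/\Z)$, and every element of this group occurs.
\item One has $\check Y_t\to\check Y_e$ if and only if $\kappa_0=0$ and, after a finite base change, the family can be completed by a weak del Pezzo surface with an irreducible nodal anti-canonical curve.
\end{enumerate}
\end{theorem}

Proposition \ref{prop:cycle} computes $B_t$ to leading order when $D_t$ tends to an arbitrary anti-canonical cycle, and it contains Theorem \ref{thm:LLL}. In the setting of that theorem, the choice $[\omega_t]=A_t\kappa$ gives as limit the mirror of $(Y,\kappa)$, for any K\"ahler class $\kappa$. On the other hand, if $D_t$ moves in a general pencil towards the toric boundary of $\PP^1\times\PP^1$, then the limit is not $\check Y_e$ even for exact metrics (Example \ref{ex:quadric}).

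\begin{remark}
The idea of computing the periods of $\check Y$ on $X$ and then applying a Torelli theorem comes from \cite{CJL3,LLL}; see also \cite{LL}. That the K\"ahler parameters of $Y$ should be the periods of its mirror is familiar from \cite{DT,HK}. There is a new issue once the periods are not trivial. For $3\le d\le7$ and for $\mathbb F_1$, the surfaces $\check Y_Q$ and $\check Y_{Q^{-1}}$ are in general not isomorphic, and the lattice $K_Y^\perp$ alone does not tell them apart. We decide between them using the centre of the fundamental group at infinity.
\end{remark}

\begin{remark}
Items (1) and (2) of Theorem \ref{thm:main} are the sense in which we verify that $W_Q$ is the mirror; we do not count holomorphic discs. As statements about superpotentials they have many precedents: see \cite{Gi,Au} for toric surfaces, and \cite{Ma,FWZ} for potentials built from theta functions. We need them with $Q$ identified as the period point, so we include a direct proof. It uses the fact that a blow-up adds one eigenvalue of $c_1\star$ near infinity. This idea goes back to Bayer \cite{Ba} and is developed in \cite{GS,MX}.
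\end{remark}

\section{A marked Torelli theorem for rational elliptic surfaces}

Homology has integer coefficients. We write $\deg\gamma=c_1\cdot\gamma$ for $\gamma\in H_2(Y)$.

\subsection{Period points}

We recall the construction in \cite[\S3]{Fr}, keeping track of signs. For the moment let $Y$ be any smooth rational surface, let $D\in|-K_Y|$ be smooth or a cycle, and let $\Omega$ be a $2$-form with divisor $-D$. There is an exact sequence
\[
0\to H^1(D)\to H_2(Y\setminus D)\to D^\perp\to0,
\]
where $D^\perp\subset H_2(Y)$ consists of the classes orthogonal to all components of $D$. Near a smooth point of $D=\{y=0\}$ write $\Omega=\frac{dy}{y}\wedge\Res\Omega$ modulo holomorphic forms. We orient the tube over a path $\sigma$ in the smooth locus of $D$ as $(\text{meridian})\times\sigma$.

Represent $\gamma\in D^\perp$ by a divisor transverse to $D$, and choose a $1$-chain $\sigma$ in the smooth locus with $\partial\sigma=\gamma|_D$. Remove from $\gamma$ small discs around the intersection points, and subtract the tube over $\sigma$. This gives a lift $\tilde\gamma\in H_2(Y\setminus D)$ with
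\begin{equation}\label{eq:tube}
\int_{\tilde\gamma}\Omega=-2\pi\ii\int_\sigma\Res\Omega .
\end{equation}

Now let $(\check Y,\check D)$ be a rational elliptic surface with an $\mathrm I_d$ fibre. Put $\check X=\check Y\setminus\check D$, let $F$ be the class of a fibre, and let $M$ be the boundary of a tubular neighbourhood of $\check D$.

An \emph{orientation} of $\check D$ labels the two branches at each node as first and second, so that every component carries one branch of each kind. Let $\mu_0,\mu_1$ be the meridians of the first and second branch at a node, and set
\begin{equation}\label{eq:delta}
\delta=\mu_0-\mu_1,\qquad \Gamma=\mu_0\times\mu_1=\delta\times\mu_1 .
\end{equation}
The loop $\delta$ is the vanishing cycle of $\check D$. It generates the centre of $\pi_1(M)$, since $M$ is a torus bundle with non-trivial unipotent monodromy. Neither $\delta$ nor the class of $\Gamma$ depends on the node, and both change sign with the orientation.

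The radical of $H_2(\check X)$ is $\Z\Gamma+\Z F$. Let $L=\check D^\perp/\Z F$ be the quotient by it. The \emph{period point} is
\[
\phi\colon L\to\C^*,\qquad
\phi(\gamma)=\exp\Big(2\pi\ii\int_{\tilde\gamma}\check\Omega\Big/\int_\Gamma\check\Omega\Big).
\]
Suppose that $\gamma|_{\check D}=\sum n_j[x_j]$ lies on one component. Here $x$ is a coordinate on the normalization, with the first branch at $0$ and the second at $\infty$. Then $\Gamma$ is the tube over $|x|=1$, so \eqref{eq:tube} gives
\begin{equation}\label{eq:phi}
\phi(\gamma)=\prod x_j^{-n_j}.
\end{equation}

The \emph{link} of a locally finite $2$-cycle $m$ in $\check X$ is its boundary at infinity in $H_1(M)$. We choose the sign so that a holomorphic disc transverse to $\check D$ contributes a meridian. Two classes with the same link differ by an element of $H_2(\check X)$.

\begin{definition}
Let $Y$ be a weak del Pezzo surface of degree $d$, and let $\check D$ be oriented. A \emph{marking} is an isometry $\iota\colon K_Y^\perp\to L$ with the following property. If $H_2(Y)$ contains classes of degree one, then there are such a class $e$ and a locally finite cycle $m$ with link $\delta$ such that
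\[
m\cdot\iota(\gamma)=e\cdot\gamma\qquad\text{for all }\gamma\in K_Y^\perp .
\]
\end{definition}

Markings arise as follows. Number the components so that $\check D_i$ carries the first branch at its node with $\check D_{i+1}$, and so that a given section $S$ meets $\check D_1$. Contract $S,\check D_1,\dots,\check D_{d-1}$ in this order. The image $D'$ of $\check D$ is an irreducible nodal anti-canonical curve of square $d$, so the resulting surface $Y'$ is weak del Pezzo. Pull-back gives
\begin{equation}\label{eq:contract}
K_{Y'}^\perp=\check D^\perp\cap S^\perp\cong L .
\end{equation}
This is a marking: if $e'\in H_2(Y')$ has degree one, then $e'-S$ has link $\mu_0-\mu_1$.

\subsection{The superpotentials and their periods}\label{sec:W}

Let $Y_k$ be the blow-up of $\PP^2$ at $k=9-d\le8$ general points, with its usual basis $H,E_1,\dots,E_k$. Consider the nodal cubic $f_\infty=z_0z_1z_2-z_0^3-z_1^3$, parametrized by $w\mapsto(w,w^2,1+w^3)$. The restrictions of cubic forms to it are exactly the polynomials $\sum_{j=0}^9p_jw^j$ with $p_0=p_9$.

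For $\bs=(s_1,\dots,s_k)$, set $s_i=0$ for $i>k$. Let $f_\bs$ be a cubic form with restriction
\[
P(w)=(1+s_1\cdots s_8\,w)\prod_{i=1}^8(w+s_i)=\sum_jp_jw^j .
\]
The functions $w=z_1/z_0$ and $v=f_\infty/z_0^3$ identify $\{z_0z_1f_\infty\ne0\}$ with $(\C^*)^2$, and $d\log w\wedge d\log v$ has divisor $-\{f_\infty=0\}$ on $\PP^2$. The quotient $W_\bs=f_\bs/f_\infty$ is a Laurent polynomial, and we fix $f_\bs$ by making its constant term zero. Explicitly,
\begin{align*}
W_\bs={}&\frac{P(w)}{w^3v}+3p_0(w^{-3}+w^3)+2p_1w^{-2}+(p_2+p_8)w^{-1}+(p_1+p_7)w+2p_8w^2\\
&+\big(3p_0(w^{-3}+1)+p_1w^{-2}+p_8w^{-1}\big)v+p_0w^{-3}v^2 .
\end{align*}
Setting $s_k=0$ gives the superpotential for $k-1$. Families of this kind are known in physics as the $E_k$ Seiberg--Witten curves \cite{ES}.

Given a character $Q$ of $H_2(Y_k)$, choose $c$ with $c^3=Q^H$ and put
\[
s_i=c\,Q^{-E_i},\qquad W_Q=c\,W_\bs .
\]
Then $Q^\gamma=c^{\deg\gamma}\prod s_i^{\gamma\cdot E_i}$. Another choice of $c$ only multiplies the variable $w$ by a cube root of unity. For $\PP^1\times\PP^1$, with rulings $H_1,H_2$, we put
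\[
W_Q=w+Q^{H_1}w^{-1}+v+Q^{H_2}v^{-1}.
\]
For a weak del Pezzo surface we use the superpotential of its deformation type.

\begin{remark}\label{rem:HV}
For $k\le3$, substitute $y=t_2(t_1^{-1}+s_2)$, $w=1/(t_1(1+y))$ and $v=w^2(w+s_1)y$. Then $W_\bs$ becomes the Hori--Vafa superpotential
\[
t_1+t_2+\frac1{t_1t_2}+\frac{s_1}{t_1}+s_2t_1t_2+\frac{s_3}{t_2}.
\]
\end{remark}

\begin{lemma}\label{lem:periodW}
The superpotential $W_Q$ compactifies to a rational elliptic surface $\check Y_Q$ whose fibre $\check D_Q$ at infinity has type $\mathrm I_d$. There are an orientation and a marking $\iota$ with $\phi\circ\iota=Q$ on $K_Y^\perp$.
\end{lemma}

\begin{proof}
Consider $Y_k$. The pencil spanned by $f_\bs$ and $f_\infty$ has the base points $w=-s_i$, $i\le k$, on the nodal cubic. Blow them up successively on the strict transform of that cubic. This gives a weak del Pezzo surface $Y'$, with $H_2(Y')=H_2(Y_k)$.

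If $d=1$, one base point remains, at a smooth point of the cubic. If $d\ge2$, then $P$ has degree $8$ and vanishes to order $d-1$ at $0$. So $\{f_\bs=0\}$ is smooth at the node, is transverse to the branch $w=\infty$, and meets the branch $w=0$ with multiplicity $d-1$. We resolve the pencil by $d-1$ blow-ups at nodes, following the branch $w=0$, and one blow-up at a smooth point of the last exceptional curve.

In both cases we get a rational elliptic surface with an $\mathrm I_d$ fibre. Declare the branch $w=0$ to be first. Then $\check Y_Q\to Y'$ is the contraction used in \eqref{eq:contract}, and this gives the marking. A general line meets the cubic at points with $w_1w_2w_3=-1$. For $\gamma=aH-\sum m_iE_i$ with $3a=\sum m_i$, formula \eqref{eq:phi} therefore gives
\[
\phi(\gamma)=(-1)^a\prod(-s_i)^{m_i}=Q^\gamma .
\]

For $\PP^1\times\PP^1$, take the toric surface whose rays pass through the eight lattice points on the boundary of $[-1,1]^2$. The pencil has one base point on each of the four diagonal divisors. Blowing these up gives the $\mathrm I_8$ fibre. Two opposite base points lie at $w/v=-1$ and $w/v=-Q^{H_1-H_2}$. A fibre of $w/v$ minus the two corresponding exceptional curves has square $-2$, so it generates $L$. By \eqref{eq:phi} its period is $Q^{\pm(H_1-H_2)}$, and we choose the sign of $\iota$ accordingly.
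\end{proof}

\subsection{Marked pairs are determined by their periods}

The following is a form of the Torelli theorem of Gross--Hacking--Keel \cite{GHK} whose hypothesis can be checked on the open surface.

\begin{proposition}\label{prop:torelli}
Let $(\check Y,\check D)$ be oriented, let $\iota\colon K_Y^\perp\to L$ be a marking, and let $Q$ extend $\phi\circ\iota$. Then $(\check Y,\check D)\cong(\check Y_Q,\check D_Q)$.
\end{proposition}

\begin{proof}
Suppose that $Y$ has the deformation type of $Y_k$. Contract $\check Y$ to $(Y',D')$ and identify $L$ with $K_{Y'}^\perp$. We claim that $\iota$ extends to an isometry $H_2(Y)\to H_2(Y')$ preserving $c_1$. It extends over $\Q$, since both surfaces have degree $d$, and the case $k=0$ is clear.

For $k\ge1$, let $e,m$ be as in the definition of a marking, and let $e'\in H_2(Y')$ have degree one. Such a class exists; for $d=8$ this is because $K_{Y'}^\perp\cong\langle-8\rangle$ forces $Y'=\mathbb F_1$. The cycles $m$ and $e'-S$ have the same link. After changing $e'$ by an element of $K_{Y'}^\perp$, we therefore have $e'\cdot\iota(\gamma)=e\cdot\gamma$ for all $\gamma\in K_Y^\perp$. Hence the rational extension sends $e$ to $e'$. The claim follows, as $H_2(Y)=K_Y^\perp\oplus\Z e$ and $H_2(Y')=K_{Y'}^\perp\oplus\Z e'$.

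A $(-2)$-curve on $Y'$ is disjoint from $D'$. So it has trivial period, and the reflection in it preserves $\phi$. On a weak del Pezzo surface, such reflections carry any class of square $-1$ and degree $1$ to the class of a $(-1)$-curve \cite[\S8.2]{Do}. Apply this to $\iota(E_k)$, contract the curve, and repeat. We may thus assume that the $\iota(E_i)$ are the exceptional classes of a morphism $Y'\to\PP^2$.

The image of $D'$ is a nodal cubic, and the centres of the blow-ups are smooth points of it. Choose coordinates in which the cubic is $f_\infty=0$ and the first branch is $w=0$. Let $w=-s_i$ be the centres. A general fibre of $\check Y$ maps to a cubic whose restriction to $f_\infty=0$ is divisible by $\prod_{i\le k}(w+s_i)$. If $d\ge2$, following the contractions shows that this cubic meets the first branch with multiplicity $d-1$ and the second with multiplicity $1$. If $d=1$, the last root of the restriction is determined by $p_0=p_9$. In both cases the restriction is a multiple of $P$. So $\check Y$ is the compactification of $W_\bs$, with the marking of Lemma \ref{lem:periodW}. That lemma identifies $\bs$ with the parameters of $Q$.

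Finally, suppose that $Y$ has the type of $\PP^1\times\PP^1$. There are two deformation types of pairs with $d=8$ \cite[Propositions 9.15 and 9.16]{Fr}. By Lemma \ref{lem:periodW} they have $L\cong\langle-8\rangle$ and $L\cong\langle-2\rangle$. Within a deformation type, the period point determines the pair \cite{GHK}. The sign of $\iota$ does not matter here, because exchanging $w$ and $v$ inverts $Q^{H_1-H_2}$.
\end{proof}

Let $\mathcal W$ be the finite group of isometries of $H_2(Y)$ which fix $K_Y$.

\begin{corollary}\label{cor:moduli}
The pairs $(\check Y_Q,\check D_Q)$ are classified by $\Hom(K_Y^\perp,\C^*)/\mathcal W$.
\end{corollary}

\begin{proof}
The group $\mathcal W$ acts on the markings of an oriented pair. It acts transitively: for $Y_k$ this follows from the claim in the last proof, and for $\PP^1\times\PP^1$ it is clear. Reversing the orientation and replacing $\iota$ by $-\iota$ gives a marking with the same $\phi\circ\iota$. So the orbit of $\phi\circ\iota$ is an invariant of the pair. It determines the pair by Proposition \ref{prop:torelli}.
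\end{proof}

As in \cite{LLL}, convergence of pairs means convergence of their periods, here in the quotient just described. By the explicit formula, it implies that the superpotentials can be chosen to converge coefficient by coefficient. The trivial character gives $\check Y_e$.

\section{From hyperK\"ahler rotations to LG superpotentials}

We return to the setting of the introduction.

\begin{theorem}\label{thm:rot}
Let $Q$ be given by \eqref{eq:Q}. The pair $(\check Y,\check D)$ of Theorem \ref{thm:CJL} is isomorphic to $(\check Y_Q,\check D_Q)$.
\end{theorem}

The isomorphism respects the fibrations, since both are given by $|-K|$. The spaces $X$ and $\check X$ are the same oriented manifold. The boundaries of tubular neighbourhoods of $D$ and of $\check D$ are both cross-sections of its end, so we identify them up to homotopy and write $M$ for both. As $M$ is a circle bundle of non-zero degree over $D$, the meridian $\mu$ of $D$ generates the centre of $\pi_1(M)$. We orient $\check D$ by requiring
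\[
\delta=\mu .
\]

\begin{lemma}\label{lem:sign}
With this orientation, the identification $K_Y^\perp=H_2(X)/\mathrm{rad}=L$ is a marking, and $\Gamma\in\tilde\beta+\Z\tilde\alpha$.
\end{lemma}

\begin{proof}
Let $e$ be a divisor of degree one on $Y$ which is transverse to $D$. Then $m=e\cap X$ has link $\mu=\delta$, and $m\cdot\tilde\gamma=e\cdot\gamma$. This proves the first assertion.

By \eqref{eq:delta} we have $\Gamma=\mu\times\mu_1$. This is the tube over the image $\bar\mu_1\in H_1(D)$ of $\mu_1$. It remains to show that $\alpha\cdot\bar\mu_1=1$.

The fibre $F$ with its complex orientation has positive $\check\omega$-area, so $F=\tilde\alpha$ in $H_2(X)$. This also holds in $H_2(M)=\Z\tilde\alpha+\Z\tilde\beta$, which injects into $H_2(X)$. Orient $M$ so that the direction pointing away from infinity, followed by $M$, gives the orientation of $X$. We compute $F\cdot\mu_1$ in $M$ in two ways.

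If $y$ is a local equation of $D$, that direction is $\log|y|$. So $M$ is oriented by $(\mu,\alpha,\beta)$, and $\tilde\alpha=\mu\times\alpha$ gives $F\cdot\mu_1=\alpha\cdot\bar\mu_1$. If $\zeta$ is a local coordinate at $\infty$ on the base of $\check Y$, that direction is $\log|\zeta|$. So $M$ is oriented by $(\arg\zeta,F)$. The function $\arg\zeta$ has degree one on $\mu_1$, so $F\cdot\mu_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rot}]
Put $V=\int_{\tilde\alpha}\Omega=2\pi\ii\int_\alpha\Res\Omega>0$. Then $\int_{\tilde\beta}\Omega=V\tau$, so $A=V\im\tau$. By \eqref{eq:tube} we have $\int_{\tilde\gamma}\Omega=-Vz(\gamma)$ for a suitable lift of $z(\gamma)$ to $\C$. The form $\omega$ has zero integral on tubes. Hence \eqref{eq:rot} and Lemma \ref{lem:sign} give
\[
\int_\Gamma\check\Omega=-\ii A,\qquad
\int_{\tilde\gamma}\check\Omega=\kappa\cdot\gamma+\ii V\im z(\gamma)=\kappa\cdot\gamma-\ii A\,B(\gamma).
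\]
The ratio of the second integral to the first is $B(\gamma)+\ii\,\kappa\cdot\gamma/A$. Thus $\phi(\gamma)=Q^\gamma$, and Proposition \ref{prop:torelli} applies.
\end{proof}

\begin{corollary}\label{cor:all}
Every $\check Y_Q$ is the rotation of a Tian--Yau metric on a del Pezzo pair. The metric can be taken to be exact if and only if $|Q^\gamma|=1$ for all $\gamma\in K_Y^\perp$.
\end{corollary}

\begin{proof}
Every homomorphism $z\colon K_Y^\perp\to\Pic^0(D)$ comes from a weak del Pezzo pair. For $Y_k$, blow up suitable points of a plane cubic. For the quadric, use two line bundles of degree two, or a curve in $\mathbb F_2$ if they coincide. Prescribe $\im z$ and take $\re z$ general. Then no class of square $-2$ in $K_Y^\perp$ restricts trivially to $D$, so $Y$ is del Pezzo. Adding a large multiple of $c_1$ makes any real class K\"ahler without changing it on $K_Y^\perp$. The assertions now follow from \eqref{eq:Q} and Corollary \ref{cor:moduli}.
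\end{proof}

\section{Limits of hyperK\"ahler rotations}

\subsection{Degenerations to an anti-canonical cycle}

Let $(Y_t,D_t)$ be a holomorphic family of weak del Pezzo surfaces with anti-canonical curves over a polydisc. Suppose that $D_0=C_1+\dots+C_r$ is a cycle of rational curves, where $r=1$ means an irreducible nodal curve. Let $t\to0$ in any manner through points where $D_t$ is smooth, and let $\alpha_t$ be the vanishing cycle. Number the $C_i$ in the direction of $\beta_t$. Near the node between $C_i$ and $C_{i+1}$, the curve $D_t$ has an equation $xy=\epsilon_i(t)$. Put
\[
\ell_i=-\log|\epsilon_i|,\qquad \ell=\ell_1+\dots+\ell_r,\qquad \theta_i=(\ell_1+\dots+\ell_{i-1})/\ell .
\]

\begin{proposition}\label{prop:cycle}
For $\gamma\in K_Y^\perp$,
\[
B_t(\gamma)=-\sum_{i=1}^r\theta_i(t)\,C_i\cdot\gamma+O(1/\ell).
\]
In particular, if $D_0$ is irreducible and $\kappa_t/A_t\to\kappa_0$, then $\check Y_t\to\check Y_Q$ with $Q^\gamma=e^{-2\pi\kappa_0\cdot\gamma}$.
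\end{proposition}

\begin{proof}
The differential $dz$ on $D_t$ with $\int_{\alpha_t}dz=1$ extends to a generator of the relative dualizing sheaf. On the $i$-th neck, with $x$ the coordinate on $C_i$, it has the form
\[
dz=\frac1{2\pi\ii}\big(1+a(x,t)+b(y,t)\big)\frac{dx}{x},\qquad a(0,t)=b(0,t)=0,
\]
with $a,b$ holomorphic. So $\im z$ increases by $\ell_i/2\pi+O(1)$ across this neck, and varies by $O(1)$ between consecutive necks. In particular $\im\tau=\ell/2\pi+O(1)$.

Near $t=0$, the restriction of the line bundle $\gamma$ to $D_t$ is given by a linear combination of sections which avoid the nodes. The sections meeting $C_i$ have total multiplicity $C_i\cdot\gamma$. Therefore $\im z(\gamma)=\frac{\ell}{2\pi}\sum\theta_i\,C_i\cdot\gamma+O(1)$, and the formula follows. The last assertion follows from Theorem \ref{thm:rot}, since $\theta_1=0$.
\end{proof}

\begin{example}\label{ex:quadric}
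Let $D_t=\{x_0x_1y_0y_1=tf\}\subset\PP^1\times\PP^1$ with $f$ general, and take exact metrics. Then $\theta_i\to(i-1)/4$, and so $B_t(H_1-H_2)\to1/2$. The limiting superpotential is $w+w^{-1}+v-v^{-1}$, with four nodal fibres over $\pm2\pm2\ii$. Its singular configuration is $\mathrm I_8\mathrm I_1^4$, whereas that of $\check Y_e$ is $\mathrm I_8\mathrm I_2\mathrm I_1^2$.
\end{example}

\subsection{Arbitrary degenerations}

Let $(Y_t,D_t)$ be a meromorphic family of weak del Pezzo surfaces with smooth anti-canonical curves. After a finite base change, $H_2(Y_t)$ has no monodromy, and the family $D_t$ has a section and semistable reduction. Each $\gamma\in K_Y^\perp$ then defines a section of the Jacobian fibration.

If $j(D_t)\to\infty$, the central fibre of that fibration has type $\mathrm I_N$ for some $N\ge1$. In a suitable coordinate $t$ we then have
\begin{equation}\label{eq:tate}
D_t=\C^*/t^{N\Z},\qquad \gamma|_{D_t}=c_\gamma t^{\nu_\gamma}(1+O(t)),\qquad c_\gamma\in\C^*,\quad\nu_\gamma\in\Z .
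\end{equation}
The class of $\nu_\gamma$ in $\Z/N$ is the component of the central fibre met by the section.

\begin{theorem}\label{thm:limit}
Let $t\to0$ in a sector, with $\alpha_t$ locally constant and $\kappa_t/A_t\to\kappa_0$ on $K_Y^\perp$. Then $B_t$ converges to some $B_0$, and $\check Y_t\to\check Y_{Q_0}$ with $Q_0=\exp(2\pi\ii B_0-2\pi\kappa_0)$. If $j(D_t)\to\infty$ and $\alpha_t$ is the vanishing cycle, oriented as the unit circle in \eqref{eq:tate}, then
\begin{equation}\label{eq:rate}
B_t(\gamma)=-\frac{\nu_\gamma}{N}-\frac{\log|c_\gamma|}{N\log|t|}+O(|t|).
\end{equation}
In this case the following hold.
\begin{enumerate}
\item Every element of $\Hom(K_Y^\perp,\Q/\Z)$ is the limit $B_0$ for some family of del Pezzo pairs.
\item The limit is $\check Y_e$ if and only if $\kappa_0=0$ and, after a finite base change, the family extends over $t=0$ with $Y_0$ weak del Pezzo and $D_0$ irreducible and nodal.
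\end{enumerate}
\end{theorem}

\begin{proof}
Regard $z(\gamma)$ as a point of $H_1(D_t,\R/\Z)$. Then $B_t(\gamma)$ is its intersection number with $\alpha_t$. So it suffices to show that the two real coordinates of $z(\gamma)$ in a locally constant basis converge. This is clear if $D_t$ has good reduction. Otherwise \eqref{eq:tate} gives
\[
\tau=\frac{N\log t}{2\pi\ii},\qquad z(\gamma)=\frac{\nu_\gamma}{N}\tau+\frac{\log c_\gamma}{2\pi\ii}+O(|t|).
\]
In a sector $\re\tau$ is bounded, while $\im\tau\to\infty$. So the coordinates in the basis $1,\tau$ tend to $\arg c_\gamma/2\pi$ and $\nu_\gamma/N$. Taking imaginary parts gives \eqref{eq:rate}. Theorem \ref{thm:rot} gives the convergence of $\check Y_t$.

(1) Embed $\C^*/t^{N\Z}$ as a plane cubic with a flex at $1$, and blow up the points $c_it^{\nu_i}$, $i\le k$. For general $c_i$ and small $t$ we get del Pezzo surfaces, and
\[
B_0\Big(aH-\sum m_iE_i\Big)=\sum m_i\nu_i/N .
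\]
The map $K_Y^\perp\to\Z^k$ given by the $m_i$ is injective, so every homomorphism to $\Q/\Z$ has this form for some $N$ and $\nu_i$. For $\PP^1\times\PP^1$, embed the curve by two line bundles of degree two with difference $ct^\nu$.

(2) The trivial character is fixed by $\mathcal W$. So by Corollary \ref{cor:moduli} the limit is $\check Y_e$ if and only if $\kappa_0=0$ and $B_0=0$. If the family extends as stated, then $B_0=0$ by Proposition \ref{prop:cycle}.

Conversely, let $B_0=0$, and suppose first that $Y_t$ has the type of $Y_k$. After a base change, $Y_t$ is the successive blow-up of $\PP^2$ along sections $x_1,\dots,x_k$ of $D_t$. Take $o=x_1$ as the origin, or a flex if $k=0$, and define a section $x_0$ by $H|_{D_t}\sim2o+x_0$. The classes $E_i-E_1$ and $H-3E_1$ lie in $K_Y^\perp$. Since $N$ divides every $\nu_\gamma$, all of $x_0,\dots,x_k$ meet the identity component of the $\mathrm I_N$ fibre.

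Contract the other components. We obtain a family of curves with irreducible nodal central fibre, and the sections lie in its smooth locus. The divisor $2o+x_0$ embeds it as a family of plane cubics. Blow up $x_1,\dots,x_k$ in order on the strict transform. For $t\neq0$ we recover $(Y_t,D_t)$. The central surface has an irreducible nodal anti-canonical curve of square $d>0$, so it is weak del Pezzo.

Suppose now that $Y_t$ has the type of $\PP^1\times\PP^1$. After a base change, choose a section $o$ with $2o\sim H_1|_{D_t}$ and blow it up, with exceptional curve $E$. For the new family, $K^\perp$ is generated by $H_1-H_2$ and $H_1-2E$, so $B_0$ is still zero. Extend this family as above, with $k=2$. Then $E=H-E_1-E_2$, the only exceptional class with even orthogonal complement. On the central fibre this class is the strict transform of a line, hence a $(-1)$-curve. Contracting it in the family finishes the proof.
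\end{proof}

\begin{remark}
In the situation of (2), $c_\gamma$ is the class of $\gamma|_{D_0}$ in $\Pic^0(D_0)=\C^*$. So for exact metrics, \eqref{eq:rate} shows that the period point of $\check Y_t$ tends to the trivial one at the exact order $1/|\log|t||$, unless all periods of $(Y_0,D_0)$ have modulus one.
\end{remark}

\section{Quantum cohomology and the singular fibres}

The regularized quantum period of $Y$ and the classical period of $W_Q$ are
\[
G_Q(u)=\frac1u+\sum_{\deg\gamma\ge2}\frac{(\deg\gamma)!\,\langle\psi^{\deg\gamma-2}\pt\rangle_\gamma\,Q^\gamma}{u^{\deg\gamma+1}},
\qquad
\varpi_Q(u)=\sum_{m\ge0}\frac{\mathrm{ct}(W_Q^m)}{u^{m+1}} .
\]
Here $\langle\ \rangle_\gamma$ is a genus zero Gromov--Witten invariant and $\mathrm{ct}$ is the constant term. Both series have the form $u^{-1}+O(u^{-3})$.

By the \emph{fibre periods} of $W_Q$ we mean the periods of $\frac1{2\pi\ii}\,d\log w\wedge d\log v/dW_Q$. The compact torus in $(\C^*)^2$ represents $\pm\Gamma$, which is swept out by $\delta$ over a large circle. So by Cauchy's formula, $\varpi_Q$ is the fibre period over $\pm\delta$. The next theorem therefore completes the proof of Theorem \ref{thm:main}.

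\begin{theorem}\label{thm:quantum}
For every del Pezzo surface $Y$ and every character $Q$ of $H_2(Y)$,
\[
\varpi_Q=G_Q\qquad\text{and}\qquad\det(u-c_1\star_Q)=\prod_{b\in\C}(u-b)^{\chi(W_Q^{-1}(b))},
\]
where the fibres are taken in $\check Y_Q$. For general $Q$ the eigenvalues are simple.
\end{theorem}

For $\PP^2$ and $\PP^1\times\PP^1$ this is classical \cite{Gi}, in view of Remark \ref{rem:HV}. The eigenvalues are $3\sqrt[3]{Q^H}$ and $\pm2\sqrt{Q^{H_1}}\pm2\sqrt{Q^{H_2}}$ respectively. We treat $Y_k$ by induction on $k$. We will construct a rational elliptic surface from the quantum connection, and identify it using Proposition \ref{prop:torelli}.

\subsection{A flat system of rank two}

Let $\langle\,,\rangle$ be the Poincar\'e pairing on $H^*(Y,\C)$. Put $U=c_1\star_Q$ and $R=(u-U)^{-1}$, and let $\Theta$ act on $H^{2j}$ by $j-1$. For $a\in H^2$ let $\partial_aQ^\gamma=(a\cdot\gamma)Q^\gamma$. Consider the following system for a linear functional $\Psi$ on $H^*(Y,\C)$:
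\begin{equation}\label{eq:full}
\partial_u\Psi=\Psi\Theta R,\qquad \partial_a\Psi=-\Psi\Theta R\,(a\star).
\end{equation}
It is the Laplace transform of the quantum connection, a second structure connection in the sense of Dubrovin \cite{Du}. It is flat, because the operators $a\star$ commute, $\partial_a(b\star)=\partial_b(a\star)$, and $\partial_aU=a\star-[\Theta,a\star]$. The transform of Givental's fundamental solution gives the solution
\[
\Psi(\varphi)=\langle\varphi,\pt\rangle u^{-1}+\sum_{\gamma\ne0,\ r\ge0}(r+1)!\,\langle\varphi,\psi^r\pt\rangle_\gamma\,Q^\gamma u^{-r-2},
\]
and $\Psi(1)=G_Q$ by the string equation.

On a surface, $\Theta\varphi=\langle\varphi,1\rangle\pt-\langle\varphi,\pt\rangle1$. Hence $\xi=\Psi(1)$ and $\eta=\Psi(\pt)$ satisfy a flat system of rank two. It is trace-free, since $\Theta$ is skew and $R$ and $R(a\star)$ are symmetric. Its $u$-part is
\begin{equation}\label{eq:two}
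\partial_u\begin{pmatrix}\xi\\ \eta\end{pmatrix}
=\begin{pmatrix}-\langle R1,\pt\rangle&\langle R1,1\rangle\\ -\langle R\,\pt,\pt\rangle&\langle R1,\pt\rangle\end{pmatrix}
\begin{pmatrix}\xi\\ \eta\end{pmatrix}.
\end{equation}
From \eqref{eq:full} we also get
\begin{align}
\partial_a\xi&=\langle Ra,\pt\rangle\xi-\langle Ra,1\rangle\eta,\label{eq:first}\\
\partial_a\partial_b\xi&=\partial_u\big(\langle R(a\star b),1\rangle\eta-\langle R(a\star b),\pt\rangle\xi\big).\label{eq:second}
\end{align}
Put $\zeta=1/u$, $\sN=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\sT=1+\sN$.

\begin{lemma}\label{lem:res}
At a simple eigenvalue of $U$, the system \eqref{eq:two} has at most a simple pole, with nilpotent residue. In the unknowns $(u\xi,\eta/u)$ it has a simple pole at $\zeta=0$, with residue $-d\,\sN$.
\end{lemma}

\begin{proof}
At a simple eigenvalue, the residue of $R$ is $\langle\cdot,\varphi\rangle\varphi$ for an eigenvector $\varphi$. With $x=\langle\varphi,1\rangle$ and $y=\langle\varphi,\pt\rangle$, the residue of \eqref{eq:two} is $\left(\begin{smallmatrix}-xy&x^2\\-y^2&xy\end{smallmatrix}\right)$, which is nilpotent. At infinity, expand $R=\sum U^mu^{-m-1}$ and use $U1=c_1$. This gives
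\[
\langle R1,1\rangle=d\,u^{-3}+O(u^{-4}),\quad
\langle R1,\pt\rangle=u^{-1}+O(u^{-3}),\quad
\langle R\,\pt,\pt\rangle=O(u^{-2}),
\]
and the second assertion follows.
\end{proof}

\subsection{Adding one exceptional curve}

Let $1\le k\le8$ and $d=9-k$, and assume Theorem \ref{thm:quantum} for $Y_{k-1}$. By homogeneity we may take $Q^H=1$. Then $s_i=Q^{-E_i}$ and $\partial_{E_i}=s_i\partial/\partial s_i$. Write $\bs=(\bs',s)$ with $s=s_k$.

Let $\bs'$ vary in a small ball on which the operator $U'$ of $Y_{k-1}$ has $n=k+2$ simple eigenvalues, and let $s$ be small. We shrink these neighbourhoods when necessary. Fix $\rho$ larger than the moduli of these eigenvalues and than the maximum of $|W_\bs|$ on the unit torus.

\begin{lemma}\label{lem:A}
On $|u|\le\rho$, away from its poles, the system \eqref{eq:two} extends holomorphically to $s=0$, where it is the system of $Y_{k-1}$. The operator $U$ has $n$ simple eigenvalues $u_1,\dots,u_n$ which tend to those of $U'$, and one further eigenvalue $u_*$, with $su_*\to-1$.
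\end{lemma}

\begin{proof}
We use the following facts from \cite[\S3]{GP}. The only class $\gamma$ with $\gamma\cdot E_k<0$ which contributes to the quantum product is $E_k$, and its invariant is $1$. Classes with $\gamma\cdot E_k=0$ have the same invariants as on $Y_{k-1}$. With respect to $H^*(Y_{k-1})\oplus\C E_k$ we therefore have
\[
U=\begin{pmatrix}U'+O(s)&O(1)\\O(1)&-s^{-1}+O(1)\end{pmatrix},
\]
with error terms polynomial in $s$. Hence $s\det(u-U)\to\det(u-U')$, and the upper left block of $R$ is $(u-U'+O(s))^{-1}$. Finally, $sU\to\mathrm{diag}(0,-1)$.
\end{proof}

The corresponding fact for the superpotential is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:B}
For small $s\ne0$, the function $W_\bs$ has a critical value $u_*^W$ with $su_*^W\to-1$.
\end{lemma}

The Weierstrass invariants of the lattice of fibre periods of $W_\bs$ are constant multiples of the Aronhold invariants of $f_\bs-uf_\infty$. They are polynomials in $(u,\bs)$ of degrees $4$ and $6$ in $u$, with constant non-zero leading coefficients. Their discriminant vanishes at $b$ to order $\chi(W_\bs^{-1}(b))$. It has degree $12-d$ for $s\ne0$ and degree $11-d$ for $s=0$. So $W_\bs$ has $n$ nodal fibres over $|u|<\rho$, one over $u_*^W$, and no other singular fibre over $\C$.

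The Tate parameter $q$ of a fibre is a holomorphic function $1/j+O(1/j^2)$ of its $j$-invariant. Thus near $\zeta=0$ it is
\begin{equation}\label{eq:qW}
q^W=\zeta^d(\zeta-1/u_*^W)\,h^W(\zeta,\bs),
\end{equation}
where $h^W$ is holomorphic and non-zero, also at $s=0$. In particular the vanishing cycle at $u_*^W$ is $\pm\delta$. The coefficient $\lambda^W$ of $\zeta^d$ in $q^W$ is a constant multiple of the leading coefficient of the discriminant. It is a polynomial in $\bs$ without zeros on $(\C^*)^k$, hence a monomial.

\subsection{Proof of Theorem \ref{thm:quantum}}

\emph{Step 1: the monodromy.} Let $s=0$. The monodromy of $W_{\bs'}$ is irreducible, since its $j$-invariant is not constant. So the analytic continuations of $\varpi=G$ span the fibre periods. Hence \eqref{eq:two} has a fundamental matrix $\Xi$ whose first row $(\xi_1,\xi_2)$ is a basis of the lattice of fibre periods, with $\xi_1=G$ and $\im(\xi_2/\xi_1)>0$. It is flat in $\bs'$, so $\det\Xi$ is constant.

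Consider the monodromy representation of \eqref{eq:two} on $\{|u|\le\rho\}\setminus\{u_1,\dots,u_n\}$. By Lemma \ref{lem:A} it depends holomorphically on $\bs$, also at $s=0$. By flatness its character is constant for $s\ne0$, hence for all $s$. So it is always conjugate to the irreducible representation at $s=0$, and the intertwiners form a holomorphic line bundle.

Consequently $\Xi$ extends holomorphically in $\bs$ as a fundamental matrix with the same determinant and the same monodromy matrices, which lie in $\mathrm{SL}_2(\Z)$. By Schur's lemma these conditions determine $\Xi$ up to sign. It is therefore flat in all variables for $s\neq0$.

\smallskip
\emph{Step 2: the disc at infinity.} For $s\neq0$, the disc $|\zeta|\le1/\rho$ contains the two singular points $0$ and $\zeta_*=1/u_*$. Their monodromies are unipotent by Lemma \ref{lem:res}, and their product is $\sT^{d+1}$. If two unipotent elements of $\mathrm{SL}_2(\C)$ have a product of trace $2$, then they have a common fixed vector. So the monodromies are $\sT^{d+1-c}$ and $\sT^c$ for some $c\in\C$, and $c$ is constant by flatness. Write
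\[
\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}\Xi
=\Phi(\zeta,\bs)\exp\Big(\frac{\sN}{2\pi\ii}\big((d+1)\log\zeta+c\log(1-\zeta_*/\zeta)\big)\Big).
\]
The matrix $\Phi$ is single-valued on the disc. It grows at most like a power of the logarithm at the singular points, so it is holomorphic in $\zeta$. Its values on the boundary circle are holomorphic in $\bs$, also at $s=0$. By Cauchy's formula it is holomorphic in $(\zeta,\bs)$. Its determinant is constant.

Comparing residues at $\zeta=0$ with Lemma \ref{lem:res}, we get
\[
\frac{d+1-c}{2\pi\ii}\,\Phi\sN\Phi^{-1}=-d\,\sN\quad(s\ne0),\qquad
\frac{1}{2\pi\ii}\,\Phi\sN\Phi^{-1}=-\sN\quad(s=0).
\]
Letting $s\to0$ gives $c=1$. It follows that $\Phi(0,\bs)$ is upper triangular, and that its diagonal entries have constant ratio $-2\pi\ii$ and constant product. So they keep their values at $s=0$, namely $1$ and $-1/2\pi\ii$. The solutions which are single-valued at $\zeta=0$ form a line, so $\xi_1=G_Q$. Moreover, near $\zeta=0$,
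\begin{equation}\label{eq:qA}
q:=\exp(2\pi\ii\,\xi_2/\xi_1)=\zeta^d(\zeta-1/u_*)\,h(\zeta,\bs),
\end{equation}
where $h$ is holomorphic and non-zero, and $h=h^W$ at $s=0$.

Let $\lambda$ be the coefficient of $\zeta^d$ in $q$. As $u\to\infty$, the second column $(\xi_2,\eta_2)$ of $\Xi$ satisfies
\[
2\pi\ii\,u\xi_2=d\log\zeta+\log\lambda+o(1),\qquad \eta_2/u\to-1/2\pi\ii .
\]
We also have $\langle Ra,\pt\rangle=O(u^{-2})$ and $\langle Ra,1\rangle=(\deg a)u^{-2}+O(u^{-3})$. So \eqref{eq:first} gives $\partial_a\log\lambda=\deg a$, and $\lambda$ is a monomial in $\bs$. By \eqref{eq:qW}, \eqref{eq:qA} and Lemmas \ref{lem:A} and \ref{lem:B}, the Laurent monomial $\lambda/\lambda^W$ tends to $1$ as $s\to0$, for every $\bs'$. Hence
\begin{equation}\label{eq:lambda}
\lambda=\lambda^W .
\end{equation}

\smallskip
\emph{Step 3: an elliptic surface.} We claim that $\im(\xi_2/\xi_1)>0$ everywhere when $s$ is small. The condition does not depend on the branch, since the monodromy lies in $\mathrm{SL}_2(\Z)$. On a fixed neighbourhood of $\zeta=0$ it follows from \eqref{eq:qA}.

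Near $u_i$, $i\le n$, a suitable integral basis consists of a function $\xi'$ and a function $\frac1{2\pi\ii}\xi'\log(u-u_i)+\xi''$. As in Step 2, $\xi'$ and $\xi''$ are holomorphic in $(u,\bs)$. At $s=0$ we have $\xi'(u_i)\ne0$, because the fibre there is nodal. So the claim holds on a fixed neighbourhood of each $u_i$. On the remaining compact set it follows by continuity from $s=0$.

Let $g_2(u),g_3(u)$ be the Weierstrass invariants of the lattice $\Z\xi_1+\Z\xi_2$. They are single-valued, and they are constant multiples of $\xi_1^{-4}E_4(q)$ and $\xi_1^{-6}E_6(q)$, where $E_4,E_6$ now denote the Eisenstein series. By the local descriptions just given, they extend to polynomials of degrees $4$ and $6$. Their discriminant has simple zeros at $u_1,\dots,u_n,u_*$ and no others.

So for $s\neq0$ the equation $y^2=4x^3-g_2x-g_3$ defines a rational elliptic surface $Z_\bs$. It has nodal fibres over the eigenvalues of $U$ and an $\mathrm I_d$ fibre at infinity, along which $du\wedge dx/y$ has a simple pole.

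\smallskip
\emph{Step 4: its period point.} Restrict $s$ to a thin sector, and choose $u_0$ on $|u|=\rho$ in the direction of $-1/s$. Join $u_0$ to $u_1,\dots,u_n$ inside the disc, and to $u_*$ by a segment. Use the corresponding paths for $W_\bs$.

The fibrations $Z_\bs$ and $\check Y_Q$ have the same vanishing cycles $\delta_1,\dots,\delta_n,\delta_*$ along these paths, and $\delta_*=\pm\delta$. So the complements of their $\mathrm I_d$ fibres are diffeomorphic as oriented Lefschetz fibrations. Orient the $\mathrm I_d$ fibre of $Z_\bs$ so that the diffeomorphism preserves $\delta$. It then preserves $\Gamma$ modulo $F$, and it carries the marking of Lemma \ref{lem:periodW} to a marking of $Z_\bs$.

Modulo $F$, a $2$-cycle is a sum of thimbles with coefficients $n_i$ such that $\sum n_i\delta_i=0$. Its period on $Z_\bs$ is
\[
\Pi=\sum_{i\in\{1,\dots,n,*\}}n_i\int_{u_i}^{u_0}\xi_{\delta_i}\,du ,
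\]
where $\xi_{\delta_i}\in\Z\xi_1+\Z\xi_2$ corresponds to $\delta_i$. Define $\Pi^W$ in the same way from the fibre periods of $W_\bs$.

Both are affine functions of $\log s_1,\dots,\log s_k$. For $\Pi^W$ this follows from Lemma \ref{lem:periodW}, as $\Gamma$ has period $\pm2\pi\ii$. For $\Pi$, choose classes $\varepsilon_i$ with $\varepsilon_i\cdot\delta_i=1$. Up to sign, the $i$-th integral is the integral of $\xi_{\varepsilon_i}du$ over a loop around $u_i$ based at $u_0$. So $\Pi$ is the integral of $\xi\,du$ over a closed $1$-cycle with coefficients in the local system of solutions. Then \eqref{eq:second} gives $\partial_a\partial_b\Pi=0$.

Now let $s\to0$. The terms of $\Pi$ and $\Pi^W$ with $i\le n$ have the same limits. For the last term,
\[
\int_{u_0}^{u_*}\xi_1\,du=\log\frac{u_*}{u_0}+\int_{u_0}^\infty\Big(\xi_1|_{s=0}-\frac1u\Big)du+o(1),
\]
and the same holds for $W_\bs$ with $u_*^W$ in place of $u_*$. Since $u_*/u_*^W\to1$, we get $\Pi-\Pi^W\to0$ for every $\bs'$. An affine function of the logarithms with this property is zero. So the two marked surfaces have the same period point, and $Z_\bs\cong\check Y_Q$ as pairs by Proposition \ref{prop:torelli}.

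\smallskip
\emph{Step 5: the coordinate on the base.} The isomorphism induces an affine map $u\mapsto au+b$, which takes the eigenvalues of $U$ to the critical values of $W_\bs$. Each of these sets consists of $n\ge3$ points with distinct finite limits and one point asymptotic to $-1/s$. For small $s$ the two distant points must correspond, and so $a\to1$.

The map preserves the $j$-invariant, so \eqref{eq:lambda} gives $a^d=1$. Hence $a=1$ for small $s$. The periods over $\delta$ agree up to a constant factor, so $G_Q(u)=\varpi_Q(u+b)$. Both series are $u^{-1}+O(u^{-3})$, so $b=0$.

This proves both identities of the theorem on a non-empty open set of $\bs$, on which $U$ has simple eigenvalues. The right side of the second identity is the discriminant divided by its leading coefficient, which is a monomial. So all coefficients in both identities are Laurent polynomials in $\bs$, and the identities hold for every $Q$.\qed

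\begin{corollary}
All singular fibres of $\pi$ are of type $\mathrm I_1$ if and only if $c_1\star_Q$ has simple eigenvalues. For exact metrics, this holds when $B$ lies outside a proper real analytic subset of $\Hom(K_Y^\perp,\R/\Z)$.
\end{corollary}

\begin{proof}
The only Kodaira fibre of Euler number one is $\mathrm I_1$. The unitary characters are Zariski dense in $\Hom(K_Y^\perp,\C^*)$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:B}}\label{app}

We work in the chart $z_2=1$, near the node of $f_\infty=0$. Choose local coordinates $x,y$, equal to $z_0,z_1$ to first order, such that $f_\infty=xy$ and $x=w$ on the branch $y=0$. On this branch $f_\bs=P(x)/(1+x^3)^3$. Hence
\[
f_\bs=x^{8-k}(x+s)\,a(x,\bs)+y\,b(x,y,\bs),
\]
where $a$ and $b$ are holomorphic and $a(0,\bs)=a_0:=s_1\cdots s_{k-1}\ne0$.

The value $b(0,0,\bs)$ is the coefficient of $z_1z_2^2$ in $f_\bs$. This is the only cubic monomial whose restriction involves $w^8$, so $b(0,0,\bs)=p_8=1+O(s)$. Substitute $x=sx'$ and $y=x^{8-k}sy'$. As $s\to0$,
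\[
sW_\bs\longrightarrow\frac{a_0(x'+1)}{x'y'}+\frac1{x'}
=\Big(1+\frac1{x'}\Big)\Big(1+\frac{a_0}{y'}\Big)-1
\]
locally uniformly on $(\C^*)^2$. The limit has a non-degenerate critical point at $(-1,-a_0)$, with value $-1$. This critical point persists for small $s$, and it lies in $\{f_\infty\ne0\}$.\qed

\end{document}
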